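# Improper colouring without bicliques: Tight bounds for odd-minor-free graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many colours are needed for improper colourings of graphs that exclude a fixed odd minor and have no $K_{s,t}$ subgraph. For every $s\ge2$, the answer is exactly $2s$ if monochromatic components must have bounded size, and exactly $2s-1$ if they must have bounded degree. Both numbers were known to be at most $2s+1$ by a theorem of Liu and Wood. The lower bounds, $s+2$ and $s$, came from minor-free graphs, where they are tight. Passing from minors to odd minors therefore asymptotically doubles the number of colours.

Our lower bounds are built by stacking random bipartite graphs. Our upper bounds come from a greedy colouring along a tree-decomposition into minor-free and nearly bipartite pieces. The same argument gives a short proof of the bound $s+2$ for minor-free graphs.

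## 1 Introduction

A *colouring* of a graph is any assignment of colours to its vertices. A *monochromatic component* is a component of the subgraph induced by one colour class. A colouring has *defect* $d$ if all monochromatic components have maximum degree at most $d$. It has *clustering* $c$ if they all have at most $c$ vertices.

The *defective chromatic number* $\chi_\Delta(\mathcal G)$ of a graph class $\mathcal G$ is the least $n$ for which there is a $d$ such that all graphs in $\mathcal G$ are $n$-colourable with defect $d$. The *clustered chromatic number* $\chi_\star(\mathcal G)$ is defined in the same way, with clustering in place of defect. These parameters can often be found exactly. For graphs with no $K_h$ minor, both equal $h-1$ [EKK+15, DEMW23].

**Our contribution.** We find both parameters for graphs that exclude a large odd clique minor and a complete bipartite subgraph. This closes the gap left by Liu and Wood [LW19b], and it requires improving both the upper and the lower bounds.

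**Excluding a biclique.** Once a graph is known to exclude some minor, a forbidden subgraph $K_{s,t}$ dictates the number of colours, and only through $s$. Ossona de Mendez, Oum, and Wood [OOW19] showed that $s$ colours then suffice for bounded defect. Liu and Wood [LW19b] showed that $s+2$ colours suffice for bounded clustering. Both numbers are optimal.

Liu and Wood also proved that $2s+1$ colours suffice for bounded clustering if only an *odd* minor is excluded. This leaves open whether the factor two is real. For $s=1$, that is, for bounded maximum degree, odd minors cost nothing: Liu and Oum [LO18] proved that the answer is $3$ in both settings.

### 1.1 Odd minors

An *odd $K_h$ minor* in $G$ consists of $h$ disjoint trees in $G$ and a $2$-colouring of their vertices, such that each tree is properly coloured and every two trees are joined by a monochromatic edge. Bipartite graphs are exactly the graphs with no odd $K_3$ minor. Odd-minor-free classes are thus much richer than minor-free ones. Excluding a graph $H$ as an odd minor also excludes an odd $K_{|V(H)|}$ minor, so it suffices to consider cliques.

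**Definition 1.1.** For positive integers $h,s,t$, let $\mathcal O(h,s,t)$ be the class of graphs with no odd $K_h$ minor and no $K_{s,t}$ subgraph.

### 1.2 Our results

We have one result for each kind of improper colouring.

**Bounded clustering.** Our main theorem shows that the factor two is necessary, and that one further colour can be saved.

**Theorem 1.2.** *Let $s\ge2$.*

1. *For all $h$ and $t$ we have $\chi_\star(\mathcal O(h,s,t))\le 2s$. Moreover, $s-2$ of the colour classes can be chosen to be independent sets.*
2. *There is a $t$ such that $\chi_\star(\mathcal O(2s+2,s,t))\ge 2s$.*

**Bounded defect.** Here the optimum is smaller by one.

**Theorem 1.3.** *Let $s\ge2$.*

1. *For all $h$ and $t$ we have $\chi_\Delta(\mathcal O(h,s,t))\le 2s-1$.*
2. *We have $\chi_\Delta(\mathcal O(2s+1,s,s+3))\ge 2s-1$.*

For $s\ge 2$, and for $h$ and $t$ large in terms of $s$, the exact values are therefore as follows.

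| no $K_{s,t}$ subgraph and | $\chi_\Delta$ | $\chi_\star$ |
|---|---|---|
| no $K_h$ minor | $s$ [OOW19] | $s+2$ [LW19b] |
| no odd $K_h$ minor | $2s-1$ | $2s$ |

Two questions remain about the range of the parameters. The value of $t$ in our proof of Theorem 1.2(2) is exponential in $s$.

**Question 1.4.** Does Theorem 1.2(2) hold with $t\in O(s)$?

When $h$ is small compared with $s$, the odd minor should be the binding constraint. Our theorems do not settle this range, which contains the clustered version of the odd Hadwiger conjecture.

**Question 1.5.** Is $\chi_\star(\mathcal O(h,s,t))=\min\{h-1,2s\}$ for all $h,s\ge2$ and all sufficiently large $t$?

### 1.3 Related work

**Colouring and odd minors.** Gerards and Seymour conjectured that graphs with no odd $K_h$ minor are properly $(h-1)$-colourable. Kühn, Sauermann, Steiner, and Wigderson [KSSW25] disproved this. Improper versions were studied in [Kaw08, KO19, LW19b, Ste22]. In particular, Steiner [Ste22] obtained the bounds $2h-2$ for defect and $4h-4$ for clustering. Hickingbotham et al. [HKO+23] tied both parameters to the treedepth of the excluded odd minor. In our setting the number of colours does not grow with the excluded odd minor at all.

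**Existing tools.** Several of our ingredients have earlier sources.

- Decompositions into minor-free and nearly bipartite pieces are due to Demaine, Hajiaghayi, and Kawarabayashi [DHK10]; see also [Taz12]. They rest on a theorem of Geelen et al. [GGR+09]. We prove the variant that we need.
- Giving the two sides of a bipartite piece separate colours follows Liu and Wood [LW19b].
- Setting aside a subgraph of bounded degree is the standard approach to defective colouring [EKK+15, OOW19].
- The link between clustering and asymptotic dimension is developed in [BBE+24]. We use it in place of the layered treewidth machinery of [LW19a].
- Our lower bounds combine the recursive example of [EKK+15] with the classical list assignment for bipartite graphs of Erdős, Rubin, and Taylor [ERT80]. Improper versions of the latter were studied by Kang [Kan13].

### 1.4 An overview of the proof

**Forcing a new colour.** Suppose that $p$ vertices have distinct colours. Attach a bipartite expander of bounded degree in which every vertex is adjacent to $s-1$ of them. If no new colour appears, then each side uses at least $s$ colours frequently, and no colour is frequent on both sides. This forces a new colour as long as $p<2s$. For defect we need unbounded degrees. Most vertices may then see only $s-2$ of the $p$ vertices, and a sparse set of additional vertices forces the last colour.

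**Splitting the edges.** For the upper bounds, we remove the edges inside the bipartite pieces, which leaves a minor-free graph. We order its vertices so that, if each vertex avoids the colours of its $s-1$ earliest neighbours, the unprotected edges form a graph of bounded degree.

**Choosing lists.** Each vertex then needs a list of only $s$ colours. In a bipartite piece, the list depends on the side. Elsewhere, we choose the lists so that every colour is available only in small, well separated regions.

**Deriving the decomposition.** Each large clique minor lies essentially in a bipartite block. We separate these blocks from the root by minimum cuts, uncross the cuts, and recurse.

## 2 Preliminaries

Graphs are finite and simple, and $[p]=\{1,\dots,p\}$. A graph has no $K_{s,t}$ subgraph exactly if any $s$ vertices have fewer than $t$ common neighbours.

**Minors and blocks.** A *$K_m$-model* is a family of $m$ disjoint vertex sets, its *branch sets*, that induce connected subgraphs and are pairwise joined by an edge. A *block* is a maximal connected subgraph without a cutvertex. If $L$ is a block of $G$, then every component of $G-V(L)$ has at most one neighbour in $L$.

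**Observation 2.1.** *Let $h\ge3$. If no block of $G$ has an odd $K_h$ minor, then neither does $G$. If $G-v$ has no odd $K_h$ minor, then $G$ has no odd $K_{h+1}$ minor.*

Indeed, the trees that avoid a cutvertex all lie on one side of it, and the remaining tree can be trimmed to that side. For the second statement, discard the tree containing $v$.

**Separations.** A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. If $(A,B)$ and $(A',B')$ are separations, then so are $(A\cup A',B\cap B')$ and $(A\cap A',B\cup B')$. The two new orders have the same sum as the two old ones. We refer to this as *uncrossing*.

A separation $(A,B)$ *points to* a model if some branch set is contained in $B\setminus A$. In that case every branch set disjoint from $A\cap B$ lies in $B\setminus A$. Otherwise every such branch set lies in $A\setminus B$.

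**Tree-decompositions.** A *tree-decomposition* $(T,\beta)$ of $G$ assigns a *bag* $\beta(x)\subseteq V(G)$ to each node $x$ of a tree $T$. Every edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. Our trees are rooted.

If $y$ is a child of $x$, the *adhesion set* of $y$ is $\sigma(y)=\beta(x)\cap\beta(y)$. The root has an empty adhesion set. The vertices of $\beta(x)\setminus\sigma(x)$ are *new at $x$*, so every vertex is new at exactly one node.

We write $G\langle x\rangle$ for the graph obtained from $G[\beta(x)]$ by making $\sigma(y)$ a clique for every child $y$ of $x$. The *torso* of $x$ is obtained by making $\sigma(x)$ a clique as well. It is standard that if no torso has a $K_m$ minor, then $G$ has no $K_m$ minor.

## 3 Towers of bipartite graphs

This section proves the lower bounds. Fix $s\ge2$.

**Definition 3.1 (gadget).** A *$p$-gadget* is a non-empty bipartite graph $F$ in which every vertex $v$ has a *type* $\tau(v)\subseteq[p]$ with $|\tau(v)|\le s-1$. A colouring $\varphi\colon V(F)\to[p]$ is *admissible* if $\varphi(v)\notin\tau(v)$ for all $v$.

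The gadget is *$w$-thin* if the following holds for every non-empty $Y\subseteq V(F)$ and every $I\subseteq[p]$ with $|Y|+|I|=s$: at most $w$ common neighbours $u$ of $Y$ satisfy $I\subseteq\tau(u)$.

**Definition 3.2 (tower).** Let $F_p$ be a $p$-gadget for each $p\in[r-1]$, and let $N\ge1$. The *tower* of height $r$ and multiplicity $N$ over these gadgets is built in levels $0,\dots,r-1$. A vertex of level $p$ has a *stem* $(x_1,\dots,x_p)$, in which $x_i$ has level $i-1$.

Level $0$ is a single vertex with an empty stem. For $p\in[r-1]$, and for each vertex $x_p$ of level $p-1$ with stem $(x_1,\dots,x_{p-1})$, add $N$ new copies of $F_p$ *above* $x_p$. Each vertex $u$ of these copies has level $p$ and stem $(x_1,\dots,x_p)$. It is joined to $x_i$ for all $i\in\tau(u)$.

### 3.1 Towers exclude an odd minor and a biclique

**Lemma 3.3.** *A tower of height $r$ over $w$-thin gadgets belongs to $\mathcal O(r+2,s,s+w)$.*

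*Proof.* For a vertex $v$, let $G_v$ be the subgraph induced by $v$ and all vertices whose stem contains $v$. We show by induction on $j$ that if $v$ has level $r-j$, then $G_v$ has no odd $K_{j+2}$ minor. For $j=1$, the graph $G_v$ is a single vertex.

For $j>1$, the graph $G_v-v$ consists of the gadgets above $v$, with $G_u$ attached at each of their vertices $u$. Every block of $G_v-v$ is therefore bipartite or contained in some $G_u$. Observation 2.1 gives the claim. The case $j=r$ shows that the tower has no odd $K_{r+2}$ minor.

Now let $S$ be a set of $s$ vertices. Choose $y\in S$ of maximum level $p$, so $p\ge1$, and let $F$ be the gadget containing $y$. Every vertex has at most $s-1$ neighbours of smaller level. So $S$ has no common neighbour of level greater than $p$, and at most $s-1$ of level less than $p$.

A common neighbour $u$ of level $p$ lies in $F$. If there is one, then $S$ consists of a non-empty set $Y\subseteq V(F)$ and stem vertices $x_i$ for $i$ in some set $I$, and $I\subseteq\tau(u)$. There are at most $w$ such vertices $u$. Hence $S$ has fewer than $s+w$ common neighbours. ∎

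### 3.2 Towers need many colours

**Lemma 3.4.** *Suppose that none of $F_1,\dots,F_{r-1}$ has an admissible colouring with defect $d$. Then every colouring with defect $d$ of the tower of multiplicity $rd+1$ over them uses at least $r$ colours. The same holds with "clustering" in place of "defect".*

*Proof.* In both cases the colouring has defect $d$. For $p=1,\dots,r$, we find a vertex $x_p$ with stem $(x_1,\dots,x_{p-1})$ such that $x_1,\dots,x_p$ have distinct colours. Start with the vertex of level $0$.

Given $x_p$ with $p<r$, rename the colours so that $x_i$ has colour $i$. At most $pd$ vertices are joined to some $x_i$ by a monochromatic edge. Some copy of $F_p$ above $x_p$ contains none of them. If this copy used only colours from $[p]$, its colouring would be admissible. So it contains a vertex $x_{p+1}$ with a new colour. ∎

For $p\le s-1$, a single vertex of type $[p]$ is a $0$-thin gadget with no admissible colouring. For larger $p$ we use the following graphs.

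**Lemma 3.5.** *Let $0<\varepsilon<1$, $D=\lceil2/\varepsilon^2\rceil$, and $b\ge1$. For every sufficiently large multiple $n$ of $b$, there is a bipartite graph with sides $L$ and $R$ of size $n$, and a partition of $R$ into cells of size $b$, such that*

1. *the maximum degree is at most $D$,*
2. *any sets $X\subseteq L$ and $Y\subseteq R$ of size at least $\varepsilon n$ are joined by an edge,*
3. *any two vertices have at most two common neighbours, and*
4. *every vertex has at most two neighbours in each cell.*

*Proof.* Fix the cells, and take the union of $D$ independent uniformly random perfect matchings between $L$ and $R$. Then (1) holds.

For fixed $X$ and $Y$ as in (2), one matching has no edge between them with probability at most $(1-\varepsilon)^{\varepsilon n}\le e^{-\varepsilon^2n}$. So (2) fails with probability at most $4^ne^{-2n}$.

Any $j$ prescribed edges are all present with probability at most $(D/(n-j))^j$. A failure of (3) requires one of at most $2n^5$ sets of six edges. A failure of (4) requires one of at most $b^2n^2$ sets of three edges. All three failure probabilities tend to $0$. ∎

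**Lemma 3.6.** *Let $s\le p\le 2s-1$. There is a $w$ such that, for every $c$, some $w$-thin $p$-gadget has no admissible colouring with clustering $c$.*

*Proof.* Put $q=\binom p{s-1}$ and $\delta=1/(pq)$. Apply Lemma 3.5 with $\varepsilon=\delta/4$, with $b=1$, and with a large multiple $n$ of $q$. On each side, let every $(s-1)$-subset of $[p]$ be the type of $n/q$ vertices. This gadget is $D$-thin, and $D$ does not depend on $c$.

Suppose that it has an admissible colouring with clustering $c$. Call a colour *frequent* on a side if at least $\delta n$ vertices of that side have it. For each type $I$, the $n/q$ vertices of type $I$ on a side show that some colour outside $I$ is frequent there. So each side has at least $s$ frequent colours. As $p<2s$, some colour $\gamma$ is frequent on both sides.

Mark each monochromatic component of colour $\gamma$ independently with probability $1/2$. Let $X$ be the set of vertices of $L$ in marked components. Let $Y$ be the set of vertices of $R$ in unmarked components of colour $\gamma$. No edge joins $X$ and $Y$.

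Each of $|X|$ and $|Y|$ has expectation at least $\delta n/2$ and variance at most $cn$. If $n$ is large, Chebyshev's inequality gives an outcome with $|X|,|Y|\ge\delta n/4$. This contradicts Lemma 3.5(2). ∎

**Lemma 3.7.** *Let $s\le p\le2s-2$. For every $d$, some $3$-thin $p$-gadget has no admissible colouring with defect $d$.*

*Proof.* Put
$$q=\binom p{s-2},\qquad q'=\binom p{s-1},\qquad \delta=\frac1{2pqq'},\qquad \varepsilon=\frac{\delta}{d+2},\qquad b=2(d+1)q.$$
Apply Lemma 3.5 with a large multiple $n$ of $bq'$. Let every $(s-2)$-subset of $[p]$ be the type of $n/q$ vertices of $L$, and of $2(d+1)$ vertices in each cell. For each cell, add a new vertex, its *guard*, adjacent to exactly the vertices of that cell. Let every $(s-1)$-subset of $[p]$ be the type of $n/(bq')$ guards. The resulting graph is bipartite.

To see that it is $3$-thin, take $Y$ and $I$ as in Definition 3.1. If $|Y|=1$, then $|I|=s-1$, so only guards can satisfy $I\subseteq\tau(u)$. Every vertex is adjacent to at most one guard. If $|Y|\ge2$, we use that any two vertices have at most three common neighbours. This follows from Lemma 3.5(3) and (4), and from the disjointness of the cells.

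Suppose that there is an admissible colouring with defect $d$. Let $P_L$ and $P_R$ be the sets of colours used at least $\delta n$ times on $L$ and on $R$, respectively. Guards are not counted here. As before, neither set is contained in an $(s-2)$-subset of $[p]$. So $|P_L|,|P_R|\ge s-1$.

Suppose that $\gamma\in P_L\cap P_R$. Choose a set $X$ of $\lceil\varepsilon n\rceil$ vertices of colour $\gamma$ in $L$. For large $n$, at least $\delta n-d\lceil\varepsilon n\rceil\ge\varepsilon n$ vertices of colour $\gamma$ in $R$ have no neighbour in $X$. This contradicts Lemma 3.5(2). Hence $P_L$ and $P_R$ are disjoint. Since $p\le 2s-2$, they partition $[p]$ into two sets of size $s-1$.

Consider a guard of type $P_L$. Its colour $\gamma$ lies in $P_R$. Its cell contains $2(d+1)$ vertices of type $P_R\setminus\{\gamma\}$, and at most $d$ of them have colour $\gamma$. So at least $d+1$ of them have a colour in $P_L$. Summing over all guards of type $P_L$, at least
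$$(d+1)\,\frac n{bq'}=\frac n{2qq'}=p\delta n$$
vertices of $R$ have a colour in $P_L$. Thus some colour of $P_L$ belongs to $P_R$, a contradiction. ∎

*Proof of Theorems 1.2(2) and 1.3(2).* Use single vertices as gadgets for $p\le s-1$.

For clustering, take $r=2s$ and the gadgets of Lemma 3.6. By Lemma 3.3, the towers lie in $\mathcal O(2s+2,s,t)$ for some $t$ that depends only on $s$. For defect, take $r=2s-1$ and the gadgets of Lemma 3.7. These towers lie in $\mathcal O(2s+1,s,s+3)$. In both cases, Lemma 3.4 shows that $r$ colours are needed. ∎

## 4 Colouring along parity decompositions

We turn to the upper bounds. They use the excluded odd minor only through the following structure.

**Definition 4.1 (parity decomposition).** A *parity decomposition of order $k$* of $G$ is a rooted tree-decomposition $(T,\beta)$ whose adhesion sets have size at most $k$, and in which each node $x$ is of one of two kinds.

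- If $x$ is *sparse*, then $G\langle x\rangle$ has no $K_k$ minor.
- If $x$ is *bipartite*, it comes with a set $\alpha(x)$ such that $\sigma(x)\subseteq\alpha(x)\subseteq\beta(x)$ and $|\alpha(x)|\le k$. The graph $G[\beta(x)\setminus\alpha(x)]$ is bipartite, and $|\sigma(y)\setminus\alpha(x)|\le1$ for every child $y$ of $x$.

**Theorem 4.2.** *For every $h$ there is a $k$ such that every graph with no odd $K_h$ minor has a parity decomposition of order $k$.*

We prove this variant of the theorem of [DHK10] in Sections 5 and 6.

### 4.1 A toolbox for minor-free graphs

Given a linear order on $V(G)$, a vertex $v$ *reaches* $w$ if $w<v$ and either $vw\in E(G)$, or $v$ and $w$ have a common neighbour $u>v$. Minor-free graphs have bounded strong $2$-colouring number, which means the following.

**Proposition 4.3 (see [HOQ+17]).** *For every $m$ there is a $\rho$ such that every graph with no $K_m$ minor has a vertex order in which each vertex reaches at most $\rho$ vertices.*

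An *$r$-component* of a set $U\subseteq V(G)$ is a class of the equivalence relation on $U$ generated by being at distance at most $r$ in $G$. The set $U$ is *$(r,f)$-scattered* if any two vertices in the same $r$-component are at distance at most $f$ in $G$. The next result says that minor-free classes have asymptotic dimension at most two.

**Proposition 4.4 (Bonamy et al. [BBE+24]).** *For all $m$ and $r$ there is an $f$ such that the vertex set of every graph with no $K_m$ minor is the union of three $(r,f)$-scattered sets.*

We need more sets, with each vertex missing at most two of them. This follows from a known argument, often called Kolmogorov's trick (see [BDLM08]).

**Lemma 4.5.** *For all $m$, $r$, and $n\ge3$ there is an $f$ with the following property. Every graph with no $K_m$ minor has $(r,f)$-scattered sets $U_1,\dots,U_n$ such that each vertex lies in at least $n-2$ of them.*

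*Proof.* We use induction on $n$. The case $n=3$ is Proposition 4.4. Take $n$ sets $U_i$ that work for $3r$ with the bound $f$. Let $U_i'$ be the set of vertices at distance at most $r$ from $U_i$. Each $U_i'$ is $(r,f+2r)$-scattered.

Let $U'_{n+1}$ be the set of vertices that lie in exactly $n-2$ of $U_1',\dots,U_n'$. Then every vertex lies in at least $n-1$ of the $n+1$ new sets. It remains to show that $U'_{n+1}$ is scattered.

For $v\in U'_{n+1}$, the sets $\{i\in[n]: v\in U_i\}$ and $\{i\in[n]:v\in U_i'\}$ coincide and have size $n-2\ge1$. Call this set $I(v)$. If $u,v\in U'_{n+1}$ are at distance at most $r$, then $I(u)\subseteq I(v)$, and so $I(u)=I(v)$. Hence each $r$-component of $U'_{n+1}$ lies in an $r$-component of some $U_i$. ∎

### 4.2 Heavy and light edges

For the rest of this section, let $G$ have no $K_{s,t}$ subgraph, and fix a parity decomposition of order $k$. *Bounded* means bounded by a function of $k$, $s$, and $t$.

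For a bipartite node $x$, let $E_x$ be the set of vertices of $\beta(x)\setminus\alpha(x)$ with at least $s$ neighbours in $\alpha(x)$. Then $|E_x|\le t2^k$, so
$$|\alpha(x)\cup E_x|\le k':=k+t2^k .$$
Put $W_x=\beta(x)\setminus(\alpha(x)\cup E_x)$, and fix a bipartition of $G[W_x]$ into *left* and *right* vertices.

The vertices of $E_x\cup W_x$ are new at $x$, so these sets are disjoint for distinct nodes. Call a vertex *free* if it lies in no set $W_x$. In particular, all vertices of the sets $E_x$ are free. Let $H$ be obtained from $G$ by deleting the edges of all the graphs $G[W_x]$.

**Lemma 4.6.** *The graph $H$ has no $K_m$ minor for some bounded $m$. It has a vertex order in which each vertex reaches a bounded number of vertices. This order can be chosen so that, for every bipartite node $x$,*

1. *the set $\alpha(x)$ precedes $E_x$, which precedes $W_x$, and*
2. *all earlier neighbours in $H$ of a vertex of $W_x$ lie in $\alpha(x)\cup E_x$.*

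*Proof.* Regard $(T,\beta)$ as a tree-decomposition of $H$. If $x$ is sparse, then $H\langle x\rangle$ has no $K_k$ minor, so the torso of $x$ has no $K_{2k}$ minor. If $x$ is bipartite, then $W_x$ is independent in the torso of $x$, so this torso has no $K_{k'+2}$ minor. This proves the first statement.

List the nodes of $T$ with parents before children. Order the vertices according to the nodes at which they are new. At a sparse node $x$, order the new vertices as in the order that Proposition 4.3 gives for $H\langle x\rangle$. At a bipartite node $x$, list $\alpha(x)\setminus\sigma(x)$, then $E_x$, and then $W_x$. This gives (1).

Let $u$ be new at $y$, and let $w<u$ be a neighbour of $u$. The two vertices share a bag, so the nodes at which they are new are comparable in $T$. Since $w<u$, the vertex $w$ is new at $y$ or at an ancestor of $y$. Hence $w\in\beta(y)$. This gives (2).

Now let $v$ be new at $x$, and suppose that $v$ reaches $w$. We claim that $w\in\beta(x)$, and that either $vw$ is an edge of $H\langle x\rangle$, or $v$ and $w$ have a common neighbour $u>v$ that is new at $x$.

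By the previous paragraph, the only case to check is that of a common neighbour $u>v$ that is new at some $y\ne x$. Then $v,w\in\beta(y)$. So $x$ is a proper ancestor of $y$, and $w$ is new at $x$ or at an ancestor of $x$. Thus $v$ and $w$ both lie in the adhesion set of the child of $x$ on the path to $y$, and the claim holds.

If $x$ is sparse, the claim shows that $w\in\sigma(x)$, or that $v$ reaches $w$ in the chosen order of $H\langle x\rangle$. If $x$ is bipartite, it shows that $w\notin W_x$, since $W_x$ is independent in $H\langle x\rangle$ and comes last in $\beta(x)$. In both cases there are boundedly many choices for $w$. ∎

Fix this order, and let $\rho$ bound the number of vertices that any vertex reaches. An edge $uv$ of $H$ with $v<u$ is *heavy* if $v$ is one of the $s-1$ earliest neighbours of $u$ in $H$. Otherwise it is *light*. Let $\Lambda$ be the spanning subgraph of $H$ formed by the light edges.

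**Lemma 4.7.** *The graph $\Lambda$ has bounded maximum degree, and every light edge has a free end.*

*Proof.* A vertex $v$ has at most $\rho$ earlier neighbours in $H$. Let $uv$ be a light edge with $u>v$. The $s-1$ earliest neighbours of $u$ precede $v$, so $v$ reaches all of them. For each set of $s-1$ vertices that $v$ reaches, fewer than $t$ vertices are adjacent to all of them and to $v$. Hence $v$ has degree at most $\rho+t\binom{\rho}{s-1}$ in $\Lambda$.

Now let $uv$ be a light edge with $v<u$, and suppose that $u\in W_x$. Then $u$ has at most $s-1$ neighbours in $\alpha(x)$. By Lemma 4.6 these are its earliest neighbours, so they are joined to $u$ by heavy edges. Therefore $v\in E_x$, and $v$ is free. ∎

### 4.3 The colourings

Suppose that every vertex has a list of at least $s$ colours. Colour the vertices in order, giving each a colour from its list that differs from the colours of the earlier ends of its heavy edges. There are at most $s-1$ such ends, so this is possible. We call any result a *greedy colouring*. In a greedy colouring, every monochromatic edge of $G$ is light or lies in some $G[W_x]$.

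*Proof of Theorem 1.2(1).* Let $G\in\mathcal O(h,s,t)$. Take the decomposition from Theorem 4.2, and use the notation above. The graph $\Lambda\subseteq H$ has no $K_m$ minor. By Lemma 4.5 there are sets $U_1,\dots,U_{s+2}$ that are $(2,f)$-scattered in $\Lambda$, for a bounded $f$, and cover each vertex at least $s$ times. Assign lists as follows:

- a left vertex gets $\{1,\dots,s\}$,
- a right vertex gets $\{s+1,\dots,2s\}$, and
- a free vertex $v$ gets $\{i\in[s+2]: v\in U_i\}$.

All lists have size at least $s$. They are subsets of $[2s]$ because $s\ge2$. Take a greedy colouring.

No edge of any $G[W_x]$ is monochromatic. So every monochromatic edge is light and, by Lemma 4.7, has a free end. In particular, each of the $s-2$ colours greater than $s+2$ forms an independent set.

Let $K$ be a monochromatic component of colour $i$ with at least two vertices. Then $K$ is a connected subgraph of $\Lambda$. Its free vertices meet all its edges and lie in $U_i$. Thus they lie in a single $2$-component of $U_i$, and every other vertex of $K$ is adjacent to one of them. So $K$ is contained in a ball of radius $f+1$ in $\Lambda$. Since $\Lambda$ has bounded maximum degree, $K$ has bounded size. ∎

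If $G$ has no $K_h$ minor, we can use a decomposition with a single sparse node. All vertices are then free, and only the colours in $[s+2]$ occur. This recovers the bound $s+2$ of Liu and Wood [LW19b].

*Proof of Theorem 1.3(1).* Use the same set-up, with different lists:

- a left vertex gets $\{1,\dots,s-1\}\cup\{2s-1\}$,
- a right vertex gets $\{s,\dots,2s-2\}\cup\{2s-1\}$, and
- a free vertex gets $[2s-1]$.

Take a greedy colouring that uses the colour $2s-1$ only when no other colour is available.

A monochromatic edge of $G[W_x]$ must have colour $2s-1$. A vertex of $W_x$ with this colour has $s-1$ earlier neighbours in $H$, and they lie in $\alpha(x)\cup E_x$. Since $G$ has no $K_{s,t}$ subgraph, each vertex of $W_x$ has at most $t\binom{k'}{s-1}$ such neighbours in $W_x$. All other monochromatic edges are light, so the defect is bounded by Lemma 4.7. ∎

## 5 Local structure

It remains to prove Theorem 4.2. We first describe a graph around one large clique model, using two known results.

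**Proposition 5.1 (Geelen, Gerards, Reed, Seymour, and Vetta [GGR+09, Theorem 13]).** *There is a constant $c_0>0$ such that the following holds for all $\ell\ge1$ and $m_0=\lceil c_0\ell\sqrt{\log 12\ell}\,\rceil$. Let $G$ have a $K_{m_0}$-model and no odd $K_\ell$ minor. Then there are a set $Z$ of at most $8\ell$ vertices and a bipartite block of $G-Z$ that meets every branch set disjoint from $Z$.*

**Proposition 5.2 (Robertson and Seymour [RS95, Section 5]).** *For every $\kappa$ there is a $g(\kappa)$ such that the following holds. Let $S\subseteq V(G)$ with $|S|\le\kappa$, and let $M$ be a clique model in $G$ with at least $g(\kappa)$ branch sets. Suppose that no separation $(A,B)$ of order less than $|S|$ with $S\subseteq A$ points to $M$. Then $G$ has a $K_{|S|}$-model in which every branch set contains exactly one vertex of $S$.*

Given $h$, choose $\ell\ge h$ so large that $m_0\ge8\ell+3$. Set
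$$\kappa=16\ell+2\qquad\text{and}\qquad m=m_0+g(\kappa)+2\kappa .$$
From now on, $G$ is a graph with no odd $K_h$ minor, and $X\subseteq V(G)$ has size at most $\kappa$.

For a $K_m$-model $M$, consider the separations $(A,B)$ with $X\subseteq A$ that point to $M$. Call such a separation *tight for $M$* if it has minimum order among them. The separation $(X,V(G))$ points to $M$, so tight separations exist and have order at most $\kappa$.

**Lemma 5.3.** *Let $(A,B)$ be tight for $M$, and let $S=A\cap B$.*

1. *The graph $G[B]$ has a $K_{|S|}$-model in which every branch set contains exactly one vertex of $S$.*
2. *There are sets $S\subseteq\alpha\subseteq\beta\subseteq B$ with $|\alpha|\le2\kappa$ and $\beta\not\subseteq A$ such that $G[\beta\setminus\alpha]$ is bipartite. Moreover, every component of $G[B]-\beta$ has at most $\kappa$ neighbours in $G$, and at most one of them lies outside $\alpha$.*

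*Proof.* At least $m-\kappa$ branch sets of $M$ lie in $B\setminus A$. They form a clique model $M'$ in $G[B]$.

Suppose that a separation $(A',B')$ of $G[B]$ with $S\subseteq A'$ points to $M'$. Then $(A\cup A',B')$ is a separation of $G$ of the same order that points to $M$. By tightness, this order is at least $|S|$. Proposition 5.2 gives (1).

For (2), apply Proposition 5.1 to $G[B]$ and a model $M''$ consisting of $m_0$ branch sets of $M'$. Let $Z$ be the resulting set and $L$ the resulting bipartite block. Put
$$\alpha=Z\cup S\qquad\text{and}\qquad\beta=\alpha\cup V(L).$$
Then $|\alpha|\le2\kappa$ and $G[\beta\setminus\alpha]$ is bipartite. Also $\beta\not\subseteq A$, because $L$ meets a branch set of $M''$.

Let $C$ be the vertex set of a component of $G[B]-(Z\cup V(L))$, and let $N$ be its neighbourhood in $G[B]$. Since $L$ is a block of $G[B]-Z$, we have $|N\setminus Z|\le1$. Thus $|Z\cup N|\le 8\ell+1$, and some branch set of $M''$ avoids $Z\cup N$. This branch set is connected and meets $L$, so it also avoids $C$.

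It follows that the separation $(A\cup C\cup N,\ B\setminus C)$ points to $M$. Its order is at most $|S|-|S\cap C|+|N|$. By tightness,
$$|S\cap C|\le|N|\le8\ell+1 .$$
Every component of $G[B]-\beta$ lies in $B\setminus A$ and in some such set $C$. Its neighbours in $G$ therefore belong to $N\cup(S\cap C)$. This set has size at most $\kappa$, and it has at most one vertex outside $\alpha$. ∎

## 6 Global structure

We now choose tight separations that account for all clique models and do not interfere with each other.

**Lemma 6.1.** *There are separations $(A_1,B_1),\dots,(A_n,B_n)$, with $n\ge0$, such that*

1. *each of them is tight for some $K_m$-model,*
2. *$B_i\subseteq A_j$ whenever $i\ne j$, and*
3. *for every $K_m$-model in $G$, one of them points to it.*

*Proof.* For every $K_m$-model $M$, choose a tight separation $(A_M,B_M)$ with $|B_M|$ minimum. Write $M\preceq M'$ if $(A_{M'},B_{M'})$ points to $M$. As $m>2\kappa$, each model has a branch set that avoids any two given sets of size at most $\kappa$. We use this repeatedly to see where a separation points.

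Suppose first that $M\preceq M'$. Uncrossing gives the separations
$$(A_M\cup A_{M'},\ B_M\cap B_{M'})\qquad\text{and}\qquad(A_M\cap A_{M'},\ B_M\cup B_{M'}).$$
Both have $X$ on their first side. The first points to $M$ and the second to $M'$. The sum of the orders is unchanged, so they are tight for $M$ and $M'$, respectively. The choice of $B_M$ gives $B_M\subseteq B_{M'}$.

This implies that $\preceq$ is transitive. Indeed, if $M\preceq M'\preceq M''$, then $B_M\subseteq B_{M''}$. A branch set of $M$ that avoids $A_M\cap B_M$ and $A_{M''}\cap B_{M''}$ lies in $B_M$, and hence in $B_{M''}\setminus A_{M''}$. Since $\preceq$ is also reflexive, it is a preorder.

Suppose next that $M$ and $M'$ are incomparable. Uncrossing $(A_M,B_M)$ with $(B_{M'},A_{M'})$, and reversing one of the results, gives
$$(A_M\cup B_{M'},\ B_M\cap A_{M'})\qquad\text{and}\qquad(A_{M'}\cup B_M,\ B_{M'}\cap A_M).$$
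Again both have $X$ on their first side, the first points to $M$, and the second points to $M'$. As before, both are tight. Hence $B_M\subseteq A_{M'}$ and $B_{M'}\subseteq A_M$.

It now suffices to take $(A_M,B_M)$ for one model $M$ from each maximal equivalence class of $\preceq$. ∎

Theorem 4.2 is the case $X=\emptyset$ of the following statement.

**Theorem 6.2.** *Let $G$ have no odd $K_h$ minor, and let $X\subseteq V(G)$ with $|X|\le\kappa$. Then $G$ has a parity decomposition of order $m$ whose root is sparse and has $X$ in its bag.*

*Proof.* We use induction on $|V(G)\setminus X|$. If $G$ has no $K_m$ minor, a single sparse node suffices. This includes the case $V(G)=X$.

Otherwise, take the separations of Lemma 6.1. Put $S_i=A_i\cap B_i$ and $R=\bigcap_iA_i$. Then $X\subseteq R$ and $R\cap B_i=S_i$, and the sets $B_i\setminus A_i$ partition $V(G)\setminus R$.

Create a root $x_0$ with bag $R$. For each $i$, let $\alpha_i$ and $\beta_i$ be the sets that Lemma 5.3(2) gives for $(A_i,B_i)$. Give $x_0$ a bipartite child $x_i$ with $\beta(x_i)=\beta_i$ and $\alpha(x_i)=\alpha_i$. Its adhesion set is $S_i\subseteq\alpha_i$.

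Let $C$ be the vertex set of a component of $G[B_i]-\beta_i$. Then $|N_G(C)|\le\kappa$. Since $\beta_i\not\subseteq A_i$, the set $C$ is a proper subset of $B_i\setminus A_i$, and so $|C|<|V(G)\setminus X|$. Apply the induction hypothesis to $G[C\cup N_G(C)]$ and the set $N_G(C)$. Make the root of the resulting decomposition a child of $x_i$. Its adhesion set is $N_G(C)$, which has at most one vertex outside $\alpha_i$.

Doing this for all $i$ and $C$ gives a tree-decomposition of $G$ with adhesion sets of size at most $\kappa$. Every node other than $x_0$ satisfies Definition 4.1.

It remains to show that $G\langle x_0\rangle$ has no $K_m$ minor. This graph is obtained from $G[R]$ by making each $S_i$ a clique. For $v\in R$, let $D_v$ be the union of $\{v\}$ and the branch sets containing $v$ in the models given by Lemma 5.3(1). The sets $D_v$ are connected and pairwise disjoint. Moreover, $D_u$ and $D_v$ are joined by an edge of $G$ whenever $uv$ is an edge of $G\langle x_0\rangle$.

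A $K_m$-model in $G\langle x_0\rangle$ would therefore give a $K_m$-model in $G$ whose branch sets all meet $R$. No separation $(A_i,B_i)$ points to such a model, which contradicts Lemma 6.1(3). ∎

This completes the proofs of Theorems 1.2 and 1.3.
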